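\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Counting minimal bases]{Counting minimal bases for primitive groups\\ with soluble stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

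\begin{abstract}
Let $L$ be a finite almost simple primitive group with soluble point stabiliser and base size $b$. Burness and Huang classified the groups $L$ with at most four orbits on ordered bases of size $b$, and thereby found the base size of each primitive wreath product $L\wr P$ with soluble point stabilisers. For the infinite families that occupy most of their proof, we replace the fixed point ratio estimates and machine computations by a direct count of orbits. Together with earlier published results, this proves the classification outside an explicit finite set of groups. We give no new proof for that finite set, so this is not a complete new proof of their theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $L\le\mathrm{Sym}(\Gamma)$ be a finite permutation group. A tuple of points is a \emph{base} if only the identity fixes it, and the \emph{base size} $b(L)$ is the least length of a base. Write $\reg(L,m)$ for the number of regular orbits of $L$ on $\Gamma^m$, and set $\reg(L)=\reg(L,b(L))$.

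Let $\cS$ be the class of almost simple primitive groups with soluble point stabilisers, taken up to permutation isomorphism. Given $L\in\cS$, we write $T$ for its socle and $J$ for a point stabiliser. The members of $\cS$ were listed by Li and Zhang \cite{LZ}, and their base sizes were found by Burness \cite{B}.

The invariant $\reg(L)$ controls bases for $L\wr P$ in its product action, where $P\le S_k$. Let $D(P)$ be the least number of colours needed to colour $\{1,\dots,k\}$ so that only the identity of $P$ preserves the colouring. Bailey and Cameron \cite[Theorem 2.13]{BC} showed that $b(L\wr P)\le m$ exactly when $\reg(L,m)\ge D(P)$. Seress \cite[Theorem 1.2]{S} proved that $D(P)\le5$ if $P$ is soluble. So one needs to know when $\reg(L)\le4$. The answer is \cite[Theorem 1]{BH2}, which we arrange as follows (the tables are in Section \ref{s:tab}).

\begin{theorem}[Burness and Huang]\label{t:BH}
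Let $L\in\cS$. Then $\reg(L)\le4$ precisely in the following cases, with the values given in the tables cited:
\begin{itemize}
\item[(i)] $L$ appears in Table \ref{tab:1};
\item[(ii)] $b(L)=2$ and $L$ appears in \cite[Tables 2 and 3]{BH1} with at most four regular suborbits;
\item[(iii)] $L$ appears in Table \ref{tab:2}.
\end{itemize}
\end{theorem}

Most of the written proof in \cite{BH2} concerns the class $\cF$ of groups $L\in\cS$ of the following two kinds, where $q=p^f$ and $p$ is prime:
\begin{itemize}
\item[(F1)] $J\cap T$ is a Borel subgroup of $T$, and $T$ is one of
\[
\LL_2(q)\ (q\ge4),\quad \LL_3(q),\ \UU_3(q)\ (q\ge3),\quad {}^2B_2(q)\ (q\ge8),
\]
\[
{}^2G_2(q)\ (q\ge27),\quad \Sp_4(2^f)\ (f\ge2),\quad G_2(3^f);
\]
\item[(F2)] $T=\LL_2(q)$ and $J\cap T$ is the normaliser of a maximal torus.
\end{itemize}
For these groups, the main method of \cite{BH2} is to bound the probability that a random tuple is not a base, by summing powers of fixed point ratios over the elements of prime order. Some of the estimates are proved there and others are taken from the proofs in \cite{B}. The base-two cases use a lower bound for Euler's function. These bounds fail over small fields, which are handled in \textsc{Magma}, in one family up to $q=128$.

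We count the orbits instead. The orbits of the inner-diagonal group are labelled by a field element, such as a cross ratio, and the outer automorphisms act on the labels through the Galois group. Small fields are covered by the same count.

To state our result, let $\cE_1$ be the set of $L\in\cS\setminus\cF$ with $b(L)\ge3$. Let $\cE_2$ be the set of $L\in\cS\setminus\cF$ with $b(L)=2$ and $16|J|^2>3|L|$ that do not appear in \cite[Tables 2 and 3]{BH1}. Put $\cE=\cE_1\cup\cE_2$.

\begin{theorem}\label{t:main}\mbox{}
\begin{itemize}
\item[(i)] If $L\in\cF$, then $\reg(L)\le4$ if and only if $L$ appears in Table \ref{tab:1}, which gives $b(L)$ and $\reg(L)$.
\item[(ii)] The set $\cE$ is finite, and Theorem \ref{t:BH} holds for every $L\in\cS\setminus\cE$.
\end{itemize}
\end{theorem}

The next result is \cite[Theorem 3]{BH2} for $L\notin\cE$.

\begin{theorem}\label{t:wr}
Let $L\in\cS$, let $P\le S_k$ be soluble and transitive, and let $G=L\wr P$ act on $\Gamma^k$. Then $b(G)=b(L)$ if $\reg(L)\ge D(P)$, and $b(G)=b(L)+1$ otherwise. If $L\notin\cE$, then the second case can only arise for the groups in parts {\rm (i)} and {\rm (ii)} of Theorem \ref{t:BH}.
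\end{theorem}

\begin{remk}\mbox{}
\begin{itemize}
\item[(a)] The proof of Theorem \ref{t:main}(i) uses only the standard structure of the groups involved. It needs no computer, no character table and no prior knowledge of $b(L)$. It replaces Lemmas 3.7--3.9 of \cite{BH2} and the treatment of $\cF$ in Propositions 3.3 and 3.10 of that paper.
\item[(b)] Theorem \ref{t:main}(ii) uses results from \cite{B,BH1,LZ} on which \cite{BH2} also relies. These do depend on the classification of finite simple groups and on computation.
\item[(c)] We do not prove Theorem \ref{t:BH} for $L\in\cE$. In \cite{BH2}, a comparison of group orders shows that $\cE_2$ is empty, and $\cE_1$ is treated by computer, which produces Table \ref{tab:2}. We have neither repeated nor simplified these two steps.
\end{itemize}
\end{remk}

The invariants we use are classical: the cross ratio, the triple ratio of three flags (see \cite{FG}), and its Hermitian form, Cartan's invariant (see \cite{Go}). Fixing two opposite Borel subgroups is also a standard device. For $\LL_2(q)$, the closest earlier work is \cite[Section 4]{B} and \cite[Section 4]{BH1}. These contain the base sizes, as well as the non-square criterion for a pair to be a base, with the two tori treated separately. The groups with socle $\LL_2(q)$ and $\reg(L)=1$ are also studied in \cite{FHLR}, and Zhang \cite{Z} describes the orbits of $2$-transitive groups on unordered triples.

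\subsection*{Notation}
For $L\in\cF$, the group $M=\Aut(T)$ acts on $\Gamma$. We set $O=M/T$ and $A=L/T$. If $T=\LL_n^\e(q)$, where $\LL^+=\LL$ and $\LL^-=\UU$, then $N=\PGL_n^\e(q)$ and $d=|N:T|$. The standard diagonal, field and graph automorphisms, and their images in $O$, are denoted $\delta$, $\phi$ and $\gamma$.

\subsection*{Organisation}
Section \ref{s:pre} contains the counting principle used throughout. We prove Theorem \ref{t:main}(i) in Sections \ref{s:two} and \ref{s:borel}, and the remaining statements in Section \ref{s:end}.

\section{Preliminaries}\label{s:pre}

\begin{lem}\label{l:basic}
Let a finite group $Y$ act on a finite set.
\begin{itemize}
\item[(i)] If $K\trianglelefteq Y$, then the regular $Y$-orbits correspond bijectively to the regular orbits of $Y/K$ on the set of regular $K$-orbits.
\item[(ii)] If $K\le Y$, then each regular $Y$-orbit splits into $|Y:K|$ regular $K$-orbits.
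\end{itemize}
\end{lem}

\begin{proof}
In (i), a point stabiliser $Y_\omega$ maps onto the stabiliser of $\omega^K$ in $Y/K$, with kernel $K_\omega$. Part (ii) is clear.
\end{proof}

In particular, for $L\in\cF$ we have
\begin{equation}\label{e:index}
\reg(L,m)\ge|M:L|\,\reg(M,m).
\end{equation}
We use two further facts. First, the proper subfields of $\F_q$ contain at most $\sum_{j\le f/2}p^j<2\sqrt q$ elements. Second, $b(L)\ge3$ in case (F1), because any two Borel subgroups of $T$ contain a common Cartan subgroup, and this is non-trivial for the groups listed.

\section{Two-dimensional linear groups}\label{s:two}

In this section $T=\LL_2(q)$ and $M=N\la\phi\ra$.

\subsection{The projective line}

\begin{prop}\label{p:line}
Theorem \ref{t:main}(i) holds if $\Gamma=\mathbb{P}^1(\F_q)$.
\end{prop}

\begin{proof}
Since $N$ is sharply $3$-transitive, $T$ has $d$ regular orbits on $\Gamma^3$. By Lemma \ref{l:basic}, $b(L)=3$ if and only if $A$ has a regular orbit on these $d\le2$ orbits. This means that either $L=T$ and $\reg(L)=d$, or $L$ is sharply $3$-transitive and $\reg(L)=1$.

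In all other cases $f>1$ and $b(L)\ge4$. The cross ratio identifies the $N$-orbits on quadruples of distinct points with $\F_q\setminus\{0,1\}$, on which $\phi$ acts by $x\mapsto x^p$. So $\reg(M,4)$ is the number of Frobenius orbits of length $f$ on $\F_q$. This is $1,2,3,3,10,8$ for $q=4,8,9,16,25,27$, and it exceeds $(q-2\sqrt q)/f>4$ for $q\ge32$. Thus $b(L)=4$. If $L<M$, then $q\ne4,8$ since $L\ne T$, and \eqref{e:index} gives $\reg(L)\ge6$.
\end{proof}

\subsection{Torus normalisers}

Suppose first that $T=A_5$. Then $|\Gamma|$ is $6$ or $10$, and degree $6$ is covered by Proposition \ref{p:line}. In degree $10$, the points are the edges of the complete graph $K_5$. Two edges form a base for $A_5$ exactly when they share one vertex, which gives one regular orbit. No two edges form a base for $S_5$, and three do exactly when they form a path or a star. There are $360$ ordered triples of the first kind and $120$ of the second, so $\reg(S_5)=4$.

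Now assume $q\ge7$. We identify $\Gamma$ with a set of $2$-subsets of $\mathbb{P}^1(\F_{q^2})$. These are the pairs of $\F_q$-rational points in the \emph{split} case, and the pairs of conjugate irrational points in the \emph{non-split} case. By \cite[Table 8.1]{BHR}, the imprimitive actions are those of $\mathrm{P\Sigma L}_2(9)$, those of $T$ for $q\in\{7,9\}$, and the split action of $\LL_2(11)$.

If $\alpha,\beta\in\Gamma$ are distinct and intersect, then we are in the split case, and such ordered pairs correspond to ordered triples of distinct points of $\mathbb{P}^1(\F_q)$. If $\alpha=\{a,a'\}$ and $\beta=\{c,c'\}$ are disjoint, let $x$ be the cross ratio of $(a,a';c,c')$, which is defined up to inversion.

\begin{lem}\label{l:cross}
In both cases, the $N$-orbits on disjoint pairs $(\alpha,\beta)$ correspond to the sets $\{x,x^{-1}\}$ with $x\in\F_q\setminus\{0,1\}$, and $\phi$ acts by $x\mapsto x^p$. The group $N_{\alpha\beta}$ contains an involution $z$ and equals $\la z\ra$ if $x\ne-1$. Moreover, $z\in T$ if and only if $-x$ is a square in $\F_q$.
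\end{lem}

\begin{proof}
Choose a coordinate $w$ with $\alpha=\{0,\infty\}$, in which Galois conjugation is $w\mapsto w^q$ (split) or $w\mapsto w^{-q}$ (non-split). Then $N_\alpha$ consists of the maps $w\mapsto\lambda w^{\pm1}$ with $\lambda^{q-1}=1$, respectively $\lambda^{q+1}=1$.

Write $\beta=\{s,sx\}$. In the split case $s,x\in\F_q$, and in the non-split case $x=s^{-(q+1)}$. In both cases every $x\in\F_q\setminus\{0,1\}$ occurs, and $x$ determines $s$ up to a factor $\lambda$ as above. This describes the orbits, and a field automorphism acts on cross ratios in the natural way. The map $z\colon w\mapsto s^2x/w$ lies in $N_{\alpha\beta}$. A non-identity map $w\mapsto\lambda w$ preserves $\beta$ only if $\lambda=x=-1$.

The last claim is trivial for even $q$, so let $q$ be odd. The fixed points of $z$ satisfy $w^2=s^2x$. They are rational if and only if $x$ is a square in $\F_q$. This is clear in the split case, and in the non-split case it follows from
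\[
w^{q+1}=(s^{1-q})^{(q+1)/2}=x^{(q-1)/2}.
\]
On the other hand, $z$ is represented by a matrix $Z\in\mathrm{GL}_2(q)$ of trace zero, whose eigenvalues are rational if and only if $-\det Z$ is a square. Hence $\det Z\equiv-x$ modulo squares.
\end{proof}

\begin{prop}\label{p:torus}
Theorem \ref{t:main}(i) holds in case {\rm (F2)}.
\end{prop}

\begin{proof}
We may assume $q\ge7$.

\smallskip\noindent\emph{Case 1. $N\le L$.}
No disjoint pair is a base, by Lemma \ref{l:cross}. An intersecting pair is a base only when $L=N$. So in the split action of $N$ we have $b(L)=2$ and $\reg(L)=1$, and otherwise $b(L)\ge3$.

Choose $(\alpha,\beta)$ so that $x$ generates $\F_q^\times$. As $q\ge7$, we have $x\ne-1$ and $x^{p^j}\ne x^{\pm1}$ for $0<j<f$. Hence $M_{\alpha\beta}=\la z\ra$. At most one member of $\Gamma$ is fixed pointwise by $z$. At most $(q+1)/2$ members have their two points swapped: in the non-split case, this is because $a^q=a^z$ is a non-trivial polynomial equation in $a$ of degree at most $q+1$. Counting the regular orbits of $\la z\ra$ on $\Gamma$, we get
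\[
\reg(L,3)\ge\reg(M,3)\ge\frac12\left(\frac{q(q-1)}2-\frac{q+3}2\right)\ge8.
\]

\smallskip\noindent\emph{Case 2. $N\not\le L$.}
Here $q$ is odd and $L\cap N=T$. So $A$ acts faithfully on $\F_q$, with fixed field $\F$ say. By Lemma \ref{l:cross}, the regular $T$-orbits on disjoint pairs correspond to the sets $\{y,y^{-1}\}$, where $y=-x\ne-1$ is a non-square. (Such an $N$-orbit is a single $T$-orbit, because $z\notin T$.)

If $\F(y)\ne\F_q$, then a non-trivial element of $A$ fixes $y$. Suppose $\F(y)=\F_q$. An element of $A$ inverting $y$ would have order $2$ and give $y^{\sqrt q+1}=1$. This is impossible for a non-square, since $\sqrt q+1$ divides $(q-1)/2$. So Lemma \ref{l:basic} gives
\begin{equation}\label{e:torus}
\reg(L,2)=\frac{\nu}{2|A|}+\eta,
\end{equation}
where $\nu$ is the number of non-squares $y\ne-1$ with $\F(y)=\F_q$, and $\eta$ counts the regular orbits on intersecting pairs. By Proposition \ref{p:line}, in the split case $\eta=2$ if $L=T$, and $\eta=1$ if $L$ is sharply $3$-transitive on $\mathbb{P}^1(\F_q)$. In all other cases $\eta=0$.

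If $A=1$, then \eqref{e:torus} equals $\lfloor(q-1)/4\rfloor+\eta$. Among the primitive actions, this is at most $4$ only in the non-split case with $q=11,13,17,19$.

Now let $A\ne1$. For $q\ge121$ we have $\nu\ge(q-1)/2-2\sqrt q>8f$, so $\reg(L,2)>4$. For $q=9,25,27,49,81$ we have $\nu=4,12,12,24,40$, so the first term of \eqref{e:torus} is $1,3,2,6$ and at least $5$, respectively. Adding $\eta$ gives the entries in Table \ref{tab:1}.
\end{proof}

\section{Borel subgroups}\label{s:borel}

\subsection{Three-dimensional groups}

Let $T=\LL_3^\e(q)$ with $q\ge3$, and let $V$ be the natural module. Then $M=N{:}F$ with $|F|=2f$, where $F=\la\phi\ra\times\la\gamma\ra$ if $\e=+$, and $F=\la\phi\ra$ if $\e=-$. The set $\Gamma$ consists of the point-line flags if $\e=+$, and of the isotropic points if $\e=-$. If $\e=+$, then $L$ is primitive precisely when it contains a duality.

Let $\cO$ be the set of regular $N$-orbits on $\Gamma^3$. Let $C$ be the subgroup of order $q-\e$ in $\F_{q^2}^\times$.

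\begin{lem}\label{l:triple}\mbox{}
\begin{itemize}
\item[(i)] The set $\cO$ consists of one orbit for each $t\in C\setminus\{-1\}$, together with eight \emph{special} orbits if $\e=+$. The automorphisms $\phi$ and $\gamma$ act by $t\mapsto t^p$ and $t\mapsto t^{-1}$. Each special orbit is fixed by $\phi$ and moved by $\gamma$.
\item[(ii)] Any other regular $T$-orbit on $\Gamma^3$ occurs only for $T=\LL_3(4)$, and is fixed by $\la\delta,\phi\ra$.
\end{itemize}
\end{lem}

\begin{proof}
For three flags $(\la v_i\ra,\ker f_i)$ put $m_{ij}=f_i(v_j)$. For three isotropic points $\la v_i\ra$ put $m_{ij}=(v_i,v_j)$. The matrix $m=(m_{ij})$ has zero diagonal. If its other entries are non-zero, set
\[
t=\frac{m_{12}m_{23}m_{31}}{m_{21}m_{32}m_{13}}\in C.
\]
The determinant of $m$ is the sum of the numerator and denominator, so it vanishes exactly when $t=-1$. We will use the fact that the homologies in $N$ with a given centre and axis (mutually perpendicular if $\e=-$) form a group of order $q-\e$ that maps onto $N/T$. This group meets $T$ non-trivially unless $T=\LL_3(4)$.

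\smallskip\noindent\emph{Case 1. $\e=-$.}
If the $v_i$ do not span $V$, then they lie in a non-degenerate $2$-space, and the triple is fixed by the homologies with this axis.

Suppose they span $V$. Distinct isotropic points are never orthogonal, so we may scale the $v_i$ to get $m_{12}=m_{23}=1$. The scalings preserving this condition are $(\lambda,\lambda^{-q},\lambda)$, and they multiply $m_{31}$ by $\lambda^{q+1}$. So the $N$-orbit is determined by the coset $m_{31}\F_q^\times$, or equivalently by $t=m_{31}^{1-q}$. Every $t\ne-1$ occurs, since all non-degenerate Hermitian forms on $V$ are equivalent. An isometry fixing the triple has $\lambda^{q+1}=1$, so it is scalar.

\smallskip\noindent\emph{Case 2. $\e=+$.}
Suppose the $v_i$ span $V$. Then the $N$-orbit is determined by $m$ up to scaling rows and columns, and every $m$ with zero diagonal and no zero row occurs. The six off-diagonal positions are the edges of a hexagon whose vertices are the rows and columns. So $t$ is a complete invariant if all six entries are non-zero. Otherwise, all the non-zero entries can be scaled to $1$.

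The stabiliser of the triple is diagonal in the basis $(v_i)$. A row of $m$ with two non-zero entries forces the two corresponding diagonal entries to agree, and a row with one imposes no condition. Hence the stabiliser in $N$ is trivial if at most one off-diagonal entry is zero, and otherwise it contains a full group of homologies. We obtain one regular orbit for each $t\in C$, and six more in which exactly one off-diagonal entry is zero. Among these, the $f_i$ fail to span $V^*$ only when $t=-1$.

By duality, the triples in which the $f_i$ span $V^*$ but the $v_i$ do not span $V$ give just one further regular orbit, again with $t=-1$. The special orbits are the two with $t=-1$ and the six with one zero entry. Since $\gamma$ transposes $m$ and interchanges points with lines, it acts as claimed. The action of $\phi$ is clear.

Finally, suppose that neither the $v_i$ nor the $f_i$ span. Then the three points lie on a line $\ell$ and the three lines pass through a point $P$. The central collineations with centre $P$ and axis $\ell$ fix the triple. If $P\in\ell$, these are elations and lie in $T$. Otherwise they are homologies, and the triple is determined by $P$ and three points of $\ell$.

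This proves (i). We have also shown that any other triple with trivial stabiliser in $T$ is fixed by a full group of homologies and is $N$-equivalent to a triple defined over $\F_p$. This gives (ii).
\end{proof}

\begin{prop}\label{p:three}
Theorem \ref{t:main}(i) holds for the Borel actions with $T=\LL_3^\e(q)$.
\end{prop}

\begin{proof}
By Lemma \ref{l:basic}, $\reg(M,3)$ is the number of regular $F$-orbits on $\cO$. For prime $q$, this is $(q-3)/2+4$ if $\e=+$, and $(q-1)/2$ if $\e=-$.

Let $f>1$, so that no special orbit contributes. An element $t\in C$ is fixed by an element of prime order in $F$ precisely in the following cases:
\begin{itemize}
\item $\e=+$, and either $t$ lies in a proper subfield, or $f$ is even and $t^{\sqrt q+1}=1$;
\item $\e=-$, and either $t=\pm1$, or $t^{p^{f/r}+1}=1$ for an odd prime $r$ dividing $f$.
\end{itemize}
At least $q-2-3\sqrt q$ elements remain. This exceeds $8f$ for $q\ge81$, giving $\reg(M,3)>4$. For smaller $q$, we count the remaining elements and divide by $2f$ to get $\reg(M,3)$:
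\[
\begin{array}{c|ccccccccc}
q&4&8&9&16&25&27&32&49&64\\ \hline
\e=+&0&1&1&1&4&4&3&9&4\\
\e=-&1&1&2&2&6&4&3&12&5
\end{array}
\]
This settles $L=M$, except when $T=\LL_3(4)$. In that case, a triple with $t$ of order $3$ has stabiliser of order $2$ in $M$, generated by a duality. A duality fixes at most one flag through each of the $21$ points. So $b(M)=4$ and $\reg(M)\ge(105-21)/2$.

Now let $L<M$. By \eqref{e:index}, we may assume $\reg(M,3)\le2$, which leaves ten socles. An $F$-orbit on $\cO$ with stabiliser $S$ gives an $O$-orbit of regular $T$-orbits, whose stabiliser is a complement to $\la\delta\ra$ in $\la\delta\ra S$. We may take this complement to be $S$. Indeed, complements are conjugate unless $d=3$ divides $|S|$, and among our ten socles this happens only for $T=\UU_3(8)$ with $t$ of order $3$. There $m$ can be chosen over $\F_4$, so the triple can be realised over $\F_4$ and is fixed by $S=\la\phi^2\ra$. The stabilisers of the $O$-orbits are therefore as follows.
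\[
\begin{array}{lll|lll}
T&O&\text{stabilisers}&T&O&\text{stabilisers}\\ \hline
\UU_3(3)&C_2&1,\ O&\UU_3(16)&C_8&1,\ 1\\
\UU_3(4)&C_4&1&\LL_3(4)&D_{12}&\la\phi\gamma\ra\\
\UU_3(5)&S_3&1,\ 1,\ \la\phi\ra&\LL_3(8)&C_6&1\\
\UU_3(8)&S_3\times C_3&1,\ \la\phi^2\ra&\LL_3(9)&C_2^2&1,\ \la\phi\gamma\ra,\ O\\
\UU_3(9)&C_4&1,\ 1,\ O&\LL_3(16)&S_3\times C_4&1,\ \la\phi^2\gamma\ra,\ \la\phi\gamma\ra
\end{array}
\]
When $\e=+$, there are also four special $O$-orbits, each with stabiliser $\la\phi\ra$. When $d=3$, both $\phi$ and $\gamma$ invert $\delta$. An orbit with stabiliser $S$ contributes $\pi|O:S|/|A|$ to $\reg(L,3)$, where $\pi$ is the proportion of conjugates of $S$ meeting $A$ trivially.

For $\UU_3(3)$ we get $3$, for $\UU_3(4)$ we get $4/|A|$, and for $\UU_3(16)$ we get $16/|A|$. For $\UU_3(9)$ we get $4$ or $9$, according as $|A|=2$ or $1$. For $\UU_3(5)$ we get at least $5$. For $\UU_3(8)$, where $\phi^2$ is central, we get $18/|A|$ if $\phi^2\in A$, and $24/|A|$ otherwise. This is $2,3,4$ for $A=3^2,C_6,S_3$, and at least $6$ for $|A|\le3$.

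For $\LL_3(8)$ and $\LL_3(9)$, the group $A$ has order $2$. The special orbits contribute $4$ and the regular $O$-orbit contributes at least $2$.

Let $T=\LL_3(16)$. If $|A|\le4$, the regular $O$-orbit contributes at least $6$. If $|A|=6$, it contributes $4$, and so do the special orbits. Otherwise $A$ contains the central element $\phi^2$, so only the stabilisers $1$ and $\la\phi^2\gamma\ra$ matter. The groups $A=C_{12}$, $C_2\times C_4$, $D_{12}$ contain $0,1,3$ of the three conjugates of $\phi^2\gamma$. The totals are $2+1$, $3+1$ and $2$, respectively.

Finally, let $T=\LL_3(4)$. If $|A|=2$, the special orbits contribute $12$. Otherwise $A$ meets $\la\delta,\phi\ra$ non-trivially, so the orbits in Lemma \ref{l:triple}(ii) contribute nothing. For $A=C_2^2$, $C_6$ and $S_3$, each special orbit contributes $1$. The remaining orbit contributes $0,0,1$, respectively, since the first two groups contain the central element $\phi\gamma$. The totals are $4,4,5$.
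\end{proof}

\subsection{The remaining families}

Let $T$ be ${}^2B_2(q)$, ${}^2G_2(q)$, $\Sp_4(q)$ or $G_2(q)$, as in (F1). We use the standard coordinates in \cite[Chapters 12 and 13]{Ca}. Here $M=T{:}\la\sigma\ra$, where $\sigma=\phi$ has order $e=f$ in the first two families. In the last two, $\sigma$ is the exceptional graph automorphism, with $\sigma^2=\phi$ and order $e=2f$.

Let $\alpha,\beta\in\Gamma$ be the standard opposite Borel subgroups, with $T_\alpha=UH$ and $T_{\alpha\beta}=H$. Then $M_{\alpha\beta}=H\la\sigma\ra$. It acts on the set $\beta^U$ of points opposite $\alpha$ as it acts on $U$ by conjugation.

Let $U_2\trianglelefteq U$ be the subgroup on which the simple root coordinates vanish. Then $U/U_2$ is $\F_q$ in the first two families and $\F_q^2$ in the last two. The group $H$ acts regularly on the elements of $U/U_2$ whose coordinates are all non-zero. Let $X$ be the coset of $U_2$ whose coordinates are all $1$. It is $\sigma$-invariant, and $|X|=q,q^2,q^2,q^4$ in the four families, respectively.

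\begin{prop}\label{p:rest}
For these groups $b(L)=3$. We have $\reg(L)=2$ if $L={}^2B_2(8){:}3$, and $\reg(L)\ge5$ otherwise.
\end{prop}

\begin{proof}
An element of $H\la\sigma\ra$ that maps a point of $X$ into $X$ must lie in $\la\sigma\ra$. So distinct regular $\la\sigma\ra$-orbits on $X$ give distinct regular $M$-orbits on $\Gamma^3$.

Let $1\ne\theta\in\la\sigma\ra$. Either $\theta$ is a field automorphism acting on the coordinates of $U_2$, or $U_2$ is a direct product of root subgroups that $\theta$ interchanges in pairs. In both cases $|C_{U_2}(\theta)|\le|X|^{1/2}$. The fixed points of $\theta$ on $X$, if there are any, form a coset of $C_{U_2}(\theta)$. If $e$ has $\rho$ distinct prime divisors, it follows that
\[
\reg(L,3)\ge\reg(M,3)\ge\frac{|X|-\rho|X|^{1/2}}{e}.
\]
Since $|X|\ge2^e$, the right side exceeds $4$ for $e\ge5$. It also exceeds $4$ for ${}^2G_2(27)$, $G_2(3)$ and $G_2(9)$. This leaves two socles.

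The group $T={}^2B_2(8)$ is $2$-transitive, and $H$ is semiregular on $U\setminus\{1\}$. So $T$ has nine regular orbits on $\Gamma^3$, corresponding to the eight points of $X$ and to $U_2\setminus\{1\}$. Now $\sigma$ fixes the last of these and acts on $X$ as on $\F_8$. Hence $\reg(M,3)=2$.

For $T=\Sp_4(4)$, the bound gives three regular $M$-orbits. In each, the first point is opposite both of the others. Let $a,b$ be the simple roots, write $\F_4=\{0,1,\omega,\omega^2\}$, and set
\[
u=x_a(\omega)x_b(1)x_a(\omega^2)\in X.
\]
The equation $u^\phi=u$ would force $x_a(1)$ and $x_b(1)$ to commute, which they do not. As $\phi$ is the only involution in $\la\sigma\ra$, the triple $(\alpha,\beta,\beta^u)$ is a base for $M$. Each factor of $u$ lies in a minimal parabolic subgroup properly containing $T_\beta$. So $\beta$ and $\beta^u$ are at Weyl distance at most $3$, and they are not opposite. The bases $(\beta,\alpha,\beta^u)$ and $(\beta,\beta^u,\alpha)$ therefore lie in two further orbits, and $\reg(M,3)\ge5$.
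\end{proof}

Propositions \ref{p:line}, \ref{p:torus}, \ref{p:three} and \ref{p:rest} together prove Theorem \ref{t:main}(i).

\section{Proofs of the main results}\label{s:end}

We now need three published results.
\begin{itemize}
\item[(a)] The groups $L\in\cS$ with $b(L)\ge3$ are listed in \cite[Theorem 2 and Tables 4--7]{B}. Only finitely many lie outside $\cF$.
\item[(b)] Let $L\in\cS$ have base size $2$, and suppose it is not of type (F2). Then either more than three quarters of the elements of $\Gamma^2$ are bases, or $L$ appears in \cite[Tables 2 and 3]{BH1}, where $\reg(L)$ is recorded. This is \cite[Theorem 3.1]{BH1}.
\item[(c)] By \cite[Tables 14--20]{LZ}, all but finitely many $L\in\cS\setminus\cF$ satisfy one of the following:
\begin{itemize}
\item $T=A_n$ with $n$ prime, and $J\le\mathrm{AGL}_1(n)$;
\item $T=\LL_n^\e(q)$ with $n\ge3$ prime, and $J$ is of type $\mathrm{GL}_1^\e(q^n)$;
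\item $T$ is of Lie type and bounded rank, and $J\cap T$ is a maximal torus normaliser;
\item $T=\LL_2(q)$ or $\LL_3^\e(q)$, and $|J\cap T|$ is bounded.
\end{itemize}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
The set $\cE_1$ is finite by (a). In each case of (c) we have $|J\cap T|=O(|T|^{1/3})$. For the third case, this holds because a maximal torus has at most a third of the dimension of the ambient algebraic group. Also $|L:T|=O(\log|T|)$. Hence $|J|^2/|L|\to0$ as $|L|\to\infty$ in $\cS\setminus\cF$, and $\cE_2$ is finite.

Let $L\in\cS\setminus\cE$. By part (i), we may assume $L\notin\cF$, so $b(L)=2$. If $L$ appears in the tables in (b), then they give $\reg(L)$. Otherwise $16|J|^2\le3|L|$, and (b) yields
\[
\reg(L)>\frac{3|\Gamma|^2}{4|L|}=\frac{3|L|}{4|J|^2}\ge4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wr}]
Let $R$ be the set of regular $L$-orbits on $\Gamma^m$. The regular orbits of $L^k$ on $(\Gamma^k)^m$ form the set $R^k$, and $P$ permutes its coordinates. By Lemma \ref{l:basic}, $b(G)\le m$ if and only if $P$ has a regular orbit on $R^k$, that is, $|R|\ge D(P)$. This is the criterion of Bailey and Cameron, and it gives $b(G)\ge b(L)$.

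Appending any point to a base gives a base, so $\reg(L,b(L)+1)\ge|\Gamma|\ge5$. Seress's bound $D(P)\le5$ now gives the first assertion. It also shows that $b(G)>b(L)$ forces $\reg(L)\le4$, so the second assertion follows from Theorem \ref{t:main}.
\end{proof}

\section{The tables}\label{s:tab}

Table \ref{tab:1} agrees with the part of \cite[Tables 4 and 5]{BH2} that lies in $\cF$, once the isomorphisms $A_5\cong\LL_2(4)\cong\LL_2(5)$ and $A_6\cong\LL_2(9)$ are taken into account. Where a row lists several cases, the values of $\reg(L)$ are given in the same order. Table \ref{tab:2} is quoted from \cite{BH2} to complete the statement of Theorem \ref{t:BH}, and it is not used in any proof. The extension $\UU_4(3).2$ in Theorem \ref{t:BH}(ii) is labelled differently in \cite{BH1} and \cite{BH2}, and we follow \cite{BH1}.

\begin{table}[ht]
\small
\[
\begin{array}{clll}\hline
b(L)&L&\text{Type of }J&\reg(L)\\ \hline
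2&\PGL_2(q),\ q\ne5&\text{split}&1\\
&\LL_2(q),\ q=11,13,17,19&\text{non-split}&2,3,4,4\\
&\mathrm{M}_{10}&\text{split, non-split}&2,1\\
&\mathrm{P\Sigma L}_2(25)&\text{split, non-split}&3,3\\
&\LL_2(25).\la\delta\phi\ra&\text{split, non-split}&4,3\\
&\LL_2(27).3&\text{split, non-split}&2,2\\
3&S_5&S_3\times S_2&4\\
&\LL_2(q)&\text{Borel}&(2,q-1)\\
&\LL_2(q).2,\ \text{sharply $3$-transitive}&\text{Borel}&1\\
&\Aut(\UU_3(q)),\ q=3,4,5,7,8,9,16,27,32&\text{Borel}&1,1,2,3,1,2,2,4,3\\
&\UU_3(3),\ \UU_3(4),\ \UU_3(4).2,\ \UU_3(9).2,\ \UU_3(16).4&\text{Borel}&3,4,2,4,4\\
&\UU_3(8).3^2,\ \UU_3(8).6,\ \UU_3(8).S_3&\text{Borel}&2,3,4\\
&\Aut(\LL_3(q)),\ q=3,8,9,16,25,27,32,64&\text{Borel}&4,1,1,1,4,4,3,4\\
&\LL_3(4).2^2,\ \LL_3(4).6&\text{Borel}&4,4\\
&\LL_3(16).12,\ \LL_3(16).(2\times4),\ \LL_3(16).D_{12}&\text{Borel}&3,4,2\\
&{}^2B_2(8){:}3&\text{Borel}&2\\
4&\mathrm{P\Gamma L}_2(q),\ q=4,8,9,16&\text{Borel}&1,2,3,3\\ \hline
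\end{array}
\]
\caption{The groups $L\in\cF$ with $\reg(L)\le4$}\label{tab:1}
\end{table}

\begin{table}[ht]
\small
\[
\begin{array}{cllc}\hline
b(L)&L&J&\reg(L)\\ \hline
3&\LL_2(7)&S_4&1\\
&S_7&S_4\times S_3&1\\
&\UU_4(3).2\not\le\mathrm{PGU}_4(3)&P_1&1\\
&\UU_4(3)&P_1&3\\
&\LL_4(3).2\ne\PGL_4(3)&P_{1,3}&3\\
&\mathrm{PSp}_6(3),\ \Omega_7(3),\ \mathrm{P\Omega}_8^+(3)&P_2&3\\
&G_2(3)&[3^5]{:}\mathrm{GL}_2(3)&4\\
4&\LL_3(3)&P_1,\ P_2&1\\ \hline
\end{array}
\]
\caption{The groups $L\in\cE_1$ with $\reg(L)\le4$, as computed in \cite{BH2}}\label{tab:2}
\end{table}

\end{document}
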